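\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[a4paper]{geometry}

\title{The holonomy of canonical connections on\\ complex hyperbolic space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CH}{\mathbb{C}\mathrm{H}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}

\newtheorem{proposition}{Proposition}[section]
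\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\maketitle

\begin{abstract}
Carmona Jim\'enez and Castrill\'on L\'opez classified the holonomy algebras of the canonical connections on $\CH(n)$. We give a short proof of their theorem that uses only textbook Lie theory. It does not rely on the classification of transitive or cocompact groups, and it needs no computation of the curvature. We also show that the two inequalities of the theorem amount to a single one.
\end{abstract}

\textbf{Key words.} Canonical connection, complex hyperbolic space, holonomy, transitive subalgebra.

\section{Introduction}

A Riemannian manifold can be homogeneous in many ways. Each presentation $G/H$, with a choice of reductive decomposition $\g=\h+\m$, carries a canonical connection. On a complete simply connected manifold these are the connections of the Ambrose--Singer theorem \cite{AS,TV}, and their holonomy algebras are the first invariants that tell them apart.

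For hyperbolic spaces the problem was solved in three papers. Castrill\'on L\'opez, Gadea and Swann \cite{CGS09} derived the list of groups transitive on $\R\mathrm{H}(n)$ and $\CH(n)$ from Witte's theorem on cocompact subgroups \cite{W}. They then found the holonomy algebras for $\R\mathrm{H}(n)$ in \cite{CGS13}. The classification for $\CH(n)$ is the main result of Carmona Jim\'enez and Castrill\'on L\'opez \cite[Thm.~5.4]{CC}. We know of no other proof of it.

The purpose of this note is to prove that theorem more simply. The argument of \cite{CC} has three stages, and we replace each of them.
\begin{itemize}
\item The list of transitive groups is quoted there from \cite{CGS09}. We obtain what is needed from one limit in a projective space and one trace. The group need not be closed.
\item The holonomy is found there by computing the brackets of $\m$ case by case \cite[Lemma~3.1]{CC}. We only observe that $[\m,\m]\subset\m+\n$, where $\n$ is the Iwasawa nilpotent algebra.
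\item The semisimple part of the holonomy is controlled there by a long argument with the metric and the complex structure \cite[Lemma~5.3]{CC}. We complexify one linear map and note that its kernel is an ideal.
\end{itemize}

The overall plan is to view the holonomy algebra as an equivariant quotient of $\n$ and then count dimensions. It is due to \cite{CGS13}. Its adaptation to the complex case, including the shape of the examples, is due to \cite{CC}. The passage to $\m+[\m,\m]$ goes back to Nomizu \cite{N}. Lemma~\ref{normal} is an instance of the classical fixed point principle for triangular groups \cite{V}; for cocompact subgroups in general, see \cite{GW,W}. We claim no novelty for the statements of Section~\ref{descriptions}, and we prove them in full.

Section~\ref{prelim} fixes the notation and describes the transitive subalgebras of $\su(n,1)$. Section~\ref{connections} turns the problem into a question about modules. Section~\ref{holonomy} answers that question and proves the theorem.

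\section{Preliminaries}\label{prelim}

\subsection{Canonical connections}

Let $G$ be a connected Lie group of isometries acting transitively on a simply connected Riemannian manifold $M$, and let $H$ be the stabilizer of a point $o$. Since $H$ is connected, a reductive decomposition is a direct sum $\g=\h+\m$ with $[\h,\m]\subset\m$. Its \emph{canonical connection} is the $G$-invariant connection whose parallel transport along $\exp(tX)o$, for $X\in\m$, is the differential of $\exp(tX)$.

We identify $\h$ with its faithful image in $\operatorname{End}(T_oM)$. The holonomy algebra at $o$ is then
\begin{equation}\label{hol}
\fk=[\m,\m]_{\h},
\end{equation}
the span of the $\h$-components of the brackets of elements of $\m$ \cite[Ch.~II, Thm.~11.1 and Ch.~X]{KN}. By the Jacobi identity $\fk$ is an ideal of $\h$. Hence $\m+[\m,\m]=\fk+\m$ is a subalgebra. It is still transitive, and \eqref{hol} gives the same holonomy for it. In classifying holonomy algebras we may therefore assume that
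\begin{equation}\label{reduced}
\h=\fk,\qquad \g=\m+[\m,\m].
\end{equation}

\subsection{The complex hyperbolic space}

Let $n\geq1$, and give $\C^{n+1}$ the Hermitian form with matrix $\diag\big(\mathrm{Id}_{n-1},\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)\big)$. The space $\CH(n)$ consists of the negative lines, and its isometry algebra is $\su(n,1)$. Let $o$ be the line through $z=(0,\dots,0,1,-1)$, and let $K\subset\SU(n,1)$ be its stabilizer. The action on $T_o\CH(n)=z^\perp$ identifies the Lie algebra of $K$ with $\fu(n)$. The Cartan involution $\theta X=-X^*$ has eigenspaces $\fu(n)$ and $\fp$, and $[\fp,\fp]=\fu(n)$.

Put $A=\diag(0,\dots,0,1,-1)\in\fp$ and $\fa=\R A$. The eigenspace decomposition of $\ad A$, with eigenvalues $-2,\dots,2$, is
\[
\su(n,1)=\n_{-2}+\n_{-1}+\big(\fu(n-1)+\fa\big)+\n_1+\n_2,\qquad \theta\n_j=\n_{-j}.
\]
Here $\fu(n-1)$ denotes the centralizer of $A$ in $\fu(n)$. With $\n=\n_1+\n_2$ we have the Iwasawa direct sum
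\begin{equation}\label{iwasawa}
\su(n,1)=\fu(n)+\fa+\n .
\end{equation}
It identifies $\fa+\n$ with $T_o\CH(n)$ as a $\fu(n-1)$-module. Explicitly,
\[
\begin{pmatrix}0&0&v\\-v^*&a&ib\\0&0&-a\end{pmatrix}\longmapsto
\big(-v,\;a-\tfrac{i}{2}b,\;a-\tfrac{i}{2}b\big)\in z^\perp ,
\]
where $a\in\R$, $v\in\C^{n-1}$ and $b\in\R$ are the coordinates on $\fa$, $\n_1$ and $\n_2$. So $\fa$, $\n_1$, $\n_2$ are mutually orthogonal, and the complex structure satisfies $J\n_1=\n_1$ and $J\fa=\n_2$. The algebra $\fu(n-1)$ acts in the standard way on $\n_1=\C^{n-1}$ and trivially on $\fa+\n_2$.

We shall also use that
\begin{equation}\label{sl2}
\R[\theta Y,Y]=\fa\qquad\text{for }0\neq Y\in\n_{-j},\ j=1,2.
\end{equation}
Indeed, $[\theta Y,Y]$ commutes with $A$ and is negated by $\theta$, so it lies in $\fa$. It is non-zero because the Killing form $\beta$ gives $\beta(A,[\theta Y,Y])=j\beta(\theta Y,Y)<0$.

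\subsection{The homogeneous descriptions of $\CH(n)$}\label{descriptions}

Call a subalgebra $\g\subset\su(n,1)$ \emph{transitive} if $\g+\fu(n)=\su(n,1)$. This means that its connected subgroup $G$ has an open orbit through $o$. An open orbit of a group of isometries is also closed, so $G$ acts transitively and $\SU(n,1)=KG$.

\begin{lemma}\label{normal}
Every transitive subalgebra $\g$ has a $K$-conjugate that is normalized by $\fa+\n$.
\end{lemma}

\begin{proof}
Let $p=\dim\g$. Each $\SU(n,1)$-conjugate of $\g$ defines a line in $\Lambda^p\su(n,1)$. Since $\SU(n,1)=KG$, these lines form a single $K$-orbit $\mathcal O$, which is compact. Their span is an $\su(n,1)$-module, on which $A$ is diagonalizable over $\R$. Let $\lambda$ be the largest eigenvalue of $A$ on this span. Choose $[v]\in\mathcal O$ such that the $\lambda$-component $w$ of $v$ is non-zero. Then
\[
w=\lim_{t\to+\infty}e^{-\lambda t}\exp(tA)v ,
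\]
so $[w]\in\mathcal O$. We have $Aw=\lambda w$, and $\n w=0$ because $\n$ raises the eigenvalues of $A$. Hence $\fa+\n$ normalizes the conjugate of $\g$ represented by $[w]$.
\end{proof}

\begin{proposition}\label{transitive}
Up to conjugation by $K$, a transitive subalgebra $\g\neq\su(n,1)$ has the form
\[
\g=\h+\R B+\n,
\]
where $\h=\g\cap\fu(n)$ lies in $\fu(n-1)$, and $B\in\fu(n-1)+\fa$ commutes with $\h$.
\end{proposition}

\begin{proof}
By Lemma~\ref{normal} we may assume that $\fa+\n$ normalizes $\g$. In particular $\g=\g_{-2}+\dots+\g_2$ is a sum of eigenspaces of $\ad A$.

Suppose that $0\neq Y\in\g_{-j}$ for some $j>0$. Since $\theta Y\in\n$ normalizes $\g$, \eqref{sl2} gives $A\in\g$, and then $\n=[\n,A]\subset\g$. Now $A$ is a multiple of a bracket of two elements of $\g$, so
\[
0=\tr(\ad A|_{\g})=\sum_{i=1,2}i\,(\dim\n_i-\dim\g_{-i}).
\]
As $\dim\n_i=\dim\n_{-i}$, this forces $\g_{-i}=\n_{-i}$. Thus $\g$ contains $\theta\n+\fa+\n\supset\fp$, and $\g=\su(n,1)$, contrary to the hypothesis.

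Therefore $\g=\g_0+(\g\cap\n)$ with $\g_0\subset\fu(n-1)+\fa$. By \eqref{iwasawa}, $\h=\g_0\cap\fu(n-1)$, and transitivity says that $\n\subset\g$ and that $\h$ has codimension one in $\g_0$. The algebra $\fu(n-1)+\fa$ has an invariant inner product. Let $\R B$ be the orthogonal complement of $\h$ in $\g_0$. Then $\h$ acts on this line by skew-symmetric maps, so $[\h,B]=0$.
\end{proof}

\section{The canonical connections on $\CH(n)$}\label{connections}

\begin{proposition}\label{quotient}
Up to conjugation by $K$, the holonomy algebras of canonical connections on $\CH(n)$ are $\fu(n)$ and those subalgebras $\fk\subset\fu(n-1)$ that admit a surjective $\fk$-equivariant linear map $\varphi\colon\n\to\fk$.
\end{proposition}

\begin{proof}
Take a canonical connection and assume \eqref{reduced}. If $\g=\su(n,1)$, then $\fk=\fu(n)$. This case occurs, with $\m=\fp$. Otherwise write $\g=\fk+\R B+\n$ as in Proposition~\ref{transitive}. We have $[\fk,\m]\subset\m$ and $[\R B+\n,\g]\subset\n$. Hence $[\g,\m]\subset\m+\n$, and so
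\[
\g=\m+[\m,\m]=\m+\n .
\]
The projection $\g\to\fk$ along $\m$ therefore restricts to an equivariant surjection $\varphi\colon\n\to\fk$.

Conversely, given $\fk$ and $\varphi$, put
\[
\g=\fk+\fa+\n,\qquad \m=\fa+\{X-\varphi(X):X\in\n\}.
\]
Then $\g$ is a transitive subalgebra with isotropy $\fk$, and $\m$ is a $\fk$-invariant complement to $\fk$. The $\fk$-component of $X\in\n$ is $\varphi(X)$. Since $[A,X-\varphi(X)]=[A,X]$, we have $\n\subset[\m,\m]$. By \eqref{hol}, the holonomy algebra is $\varphi(\n)=\fk$.
\end{proof}

\section{The holonomy algebras on $\CH(n)$}\label{holonomy}

Let $\fk\subset\fu(n-1)$ and $\varphi$ be as in Proposition~\ref{quotient}. Being of compact type, $\fk$ is the direct sum of its centre $\fk_0$ and a semisimple ideal $\fk_{ss}$. Let $V$ be the orthogonal complement of $\ker\varphi$ in $\n$, and let $\psi\colon\fk\to V$ be the equivariant inverse of $\varphi|_V$. Put $V_0=\psi(\fk_0)$, and let $F$ be the complex subspace of $\n_1$ on which $\fk$ acts trivially. From $\fk_{ss}=[\fk,\fk_{ss}]$ and $[\fk,\fk_0]=0$ we get
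\begin{equation}\label{position}
\psi(\fk_{ss})\subset\n_1,\qquad V_0\subset F+\n_2 .
\end{equation}

\begin{lemma}\label{count}
There is a direct sum of complex $\fk$-modules $\n_1=E+F+W$, in which $E\cong\fk_{ss}\otimes\C$ and $\fk_0$ acts faithfully on $W$. Consequently,
\[
\dim\fk_{ss}+\dim_\C F+\dim\fk_0\leq n-1 .
\]
\end{lemma}

\begin{proof}
Extend $\psi|_{\fk_{ss}}$ to a complex linear map $\fk_{ss}\otimes\C\to\n_1$. It is equivariant, so its kernel is an ideal. A compact simple Lie algebra has simple complexification \cite[Ch.~VI, \S9]{K}, so every non-zero ideal of $\fk_{ss}\otimes\C$ contains a simple ideal of $\fk_{ss}$. Since $\psi$ is injective, the kernel is zero. The image $E\cong\fk_{ss}\otimes\C$ has no trivial submodule, so $E\cap F=0$.

Let $W$ be the orthogonal complement of $E+F$ in $\n_1$. The centre $\fk_0$ acts trivially on $E+F$, so it embeds in $\fu(W)$. Commuting skew-Hermitian maps are simultaneously diagonalizable, and hence $\dim\fk_0\leq\dim_\C W$.
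\end{proof}

\begin{theorem}[{\cite[Thm.~5.4]{CC}}]\label{main}
A Lie algebra is the holonomy algebra of a canonical connection on $\CH(n)$ if and only if it is isomorphic to $\fu(n)$, or it is an algebra $\fk=\fk_0+\fk_{ss}$ of compact type, with centre $\fk_0\cong\C^r\times\R^s$ for integers $r,s\geq0$, such that
\begin{equation}\label{first}
3r+2s+\dim\fk_{ss}\leq n-1
\end{equation}
or
\begin{equation}\label{second}
s\geq1\quad\text{and}\quad 3r+2(s-1)+1+\dim\fk_{ss}\leq n-1 .
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Thm.~5.4]{CC} the symmetric case is listed as $\su(n,1)$. That is its algebra $\m+[\m,\m]$. Its holonomy algebra is $\mathfrak{s}(\fu(n)+\fu(1))\cong\fu(n)$, as recorded in \cite[Thm.~6.9]{CC}.

Our proof also gives the finer statement of \cite[Remark~5.5]{CC}. Attach the integers $r,s$ to a connection by
\begin{equation}\label{rs}
r=\dim_\C(V_0\cap JV_0),\qquad 2r+s=\dim V_0=\dim\fk_0 .
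\end{equation}
Then prescribed data $(\fk,r,s)$ occur with $\varphi(\n_2)=0$ exactly when \eqref{first} holds, and with $\varphi(\n_2)\neq0$ exactly when \eqref{second} holds.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{quotient}, it suffices to study the pairs $(\fk,\varphi)$. Given such a pair, define $r,s$ by \eqref{rs}. The complex span $V_0+JV_0$ has complex dimension $r+s$. There are two cases.
\begin{itemize}
\item If $\varphi(\n_2)=0$, then $V\subset\n_1$. So $V_0+JV_0\subset F$, and $\dim_\C F\geq r+s$. Lemma~\ref{count} gives \eqref{first}.
\item If $\varphi(\n_2)\neq0$, then $V\not\subset\n_1$, and $V_0\not\subset\n_1$ by \eqref{position}. As $V_0\cap JV_0\subset\n\cap J\n=\n_1$, we get $s\geq1$. Moreover $V_0+JV_0\subset F+(\fa+\n_2)$, so $\dim_\C F\geq r+s-1$. Lemma~\ref{count} gives \eqref{second}.
\end{itemize}

Conversely, let $(\fk,r,s)$ satisfy \eqref{first} or \eqref{second}, and put $f=n-1-\dim\fk_{ss}-(2r+s)$. Then $f\geq r+s$ in the first case and $f\geq r+s-1\geq0$ in the second. Choose a unitary identification
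\[
\n_1=(\fk_{ss}\otimes\C)\oplus\C^{2r+s}\oplus\C^f ,
\]
where the first summand carries the Hermitian extension of minus the Killing form. Let $\fk_{ss}$ act on the first summand by the adjoint representation. Let $\fk_0$ act on the second as the algebra of all imaginary diagonal matrices. Let all other actions be trivial. This embeds $\fk$ in $\fu(n-1)$.

In the first case take $V_0=\C^r\times\R^s\subset\C^f$. In the second take $V_0=(\C^r\times\R^{s-1})+\n_2\subset\C^f+\n_2$. In both cases $V=\fk_{ss}+V_0\subset\n$ is a submodule isomorphic to $\fk$. Let $\varphi$ be the orthogonal projection onto $V$ followed by this isomorphism. By Proposition~\ref{quotient}, $\fk$ is a holonomy algebra. The integers \eqref{rs} are the prescribed ones, and $\varphi(\n_2)\neq0$ precisely in the second case.
\end{proof}

In these examples $\fk$ generates a compact group, so $\fk+\fa+\n$ generates a closed subgroup of $\SU(n,1)$. The list is therefore unchanged if only closed transitive groups are allowed. We end by restating it without $r$ and $s$, and by listing the holonomy representations.

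\begin{corollary}
Apart from $\fu(n)$, the holonomy algebras of canonical connections on $\CH(n)$ are:
\begin{enumerate}
\item up to isomorphism, the algebras $\fk$ of compact type with
\[
3\dim\fk_0+2\dim\fk_{ss}\leq 2n-1;
\]
\item up to conjugation in $\U(n)$, the subalgebras $\fk\subset\fu(n-1)$ for which $\C^{n-1}$ contains the module $\fk_{ss}\otimes\C$ and a trivial module of complex dimension $\lfloor\frac12\dim\fk_0\rfloor$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $c=3\dim\fk_0+2\dim\fk_{ss}$. Condition \eqref{first} reads $c\leq2n-2-s$, and \eqref{second} reads $c\leq2n-s$ with $s\geq1$. Each implies $c\leq 2n-1$. Conversely, if $c\leq2n-1$, write $\dim\fk_0=2r+s$ with $s\in\{0,1\}$. If $s=0$, then $c$ is even and \eqref{first} holds. If $s=1$, then \eqref{second} holds.

The conditions in the second item are necessary by Lemma~\ref{count} and \eqref{position}. They are sufficient because they make $\fk$ a submodule, hence a quotient, of $\n=\C^{n-1}+\R$, so that Proposition~\ref{quotient} applies.
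\end{proof}

\end{document}
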